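\documentclass[prx,twocolumn,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Optimal microwave control for frequency measurements on coupled electron-muon centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pulsed microwave excitation has recently given coherent control over individual muonium centers, and Ramsey fringes were found to locate a transition more precisely than Rabi oscillations. Here we show that the Ramsey experiment can itself be surpassed, and we determine the best possible sequence for longitudinal-field detection. We derive an upper bound on the frequency information per detected muon that holds for every microwave waveform. For a transition with arbitrary relaxation times $T_1$ and $T_2$, we give a closed-form sequence that attains it. The gain over the best Ramsey experiment lies between $e/2$ and $e^2/4$. For muonium in SiO$_2$ or in a gas, the optimum consists of one $\pi/2$ pulse, a delay, and a weak spin lock that falls off as the inverse square root of time. It yields at least 2.45 times the information of any constant drive. For the full four-level atom at 1.7~T, a two-tone version comes within one part in $10^5$ of a lower bound on the variance of the hyperfine interval. All results are analytical.
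\end{abstract}

\maketitle

\section{Introduction}

The precision of a spectroscopic measurement depends on how the probe is driven between preparation and readout. For most quantum sensors, the readout time is chosen by the experimenter, and Ramsey's pair of pulses \cite{ramsey} is the standard way to measure a frequency. Muon spin spectroscopy ($\mu$SR) differs in this respect. The spin is read out by the positron from the decay of the muon, which occurs at a random time with mean $\tau_\mu=2.197~\mu$s. A microwave sequence must therefore serve all readout times at once.

This matters for muonium, the bound state of a positive muon and an electron, whose hyperfine interval is known to 12~ppb with a mostly statistical uncertainty \cite{liu,strasser}. Three approaches have been taken to use the available muons efficiently. First, the resonance has been narrowed by separated oscillating fields \cite{favart,casperson} or by selecting long-lived atoms \cite{boshier,liu}. Second, Rabi-oscillation spectroscopy fits the full time dependence under a constant drive \cite{nishimura}. This method has been adopted for the high-field program of the MuSEUM collaboration \cite{strasser}. Third, Doll \emph{et al.} \cite{doll} realized 30~ns pulses triggered by single muons. For muonium in SiO$_2$, they obtained a resonance offset with an uncertainty of 6~kHz from Ramsey fringes, against 42~kHz from Rabi oscillations, and recommended the Ramsey experiment for metrology. These studies compare particular sequences. To our knowledge, the best achievable precision has not been determined.

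Related control problems have been studied for stable spins with a chosen readout time. Hecht \emph{et al.} \cite{hecht} exceeded the Ramsey signal of a relaxing qubit with a continuous drive, without claiming optimality, and Tamer \emph{et al.} \cite{tamer} obtained gains by numerical optimization. In nuclear magnetic resonance, Khaneja and co-workers solved the problem of polarization transfer under relaxation \cite{rope,stefanatos}. We borrow their reduction to two vector lengths controlled by two angles, and our most general sequence shares the three-stage structure of their solution.

The aim of this study is to solve the optimization problem for readout by decay. We first give a bound for all waveforms. We then construct sequences that attain it for slowly relaxing muonium, as formed in SiO$_2$, and for muonium with fast dephasing. Finally, we treat the hyperfine interval of the four-level atom. The work is theoretical, and all experimental parameters are taken from the literature.

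\section{Materials and methods}

\subsection{Spin system and microwave drive}

We work in the rotating frame, with $\hbar=1$ and the usual rotating-wave and secular approximations. The traceless part $\hat\sigma$ of the spin density operator and the observed muon polarization $P$ obey
\begin{align}
\partial_t\hat\sigma&=-i[\Omega\hat G+\hat{\cal H}_1(t),\hat\sigma]-{\cal R}\hat\sigma,\label{eq:model}\\
P(t)&=P_{\rm s}+\Tr(\hat O\hat\sigma),\qquad[\hat G,\hat O]=0.\label{eq:P}
\end{align}
Here $\Omega$ is the frequency offset to be measured, $\hat G$ describes how it shifts the levels, and $P_{\rm s}$ is a background that depends on neither $\Omega$ nor the drive. The commutator vanishes because longitudinal-field detection records level populations. Experiments that directly resolve the gigahertz precession are outside this model.

The drive $\hat{\cal H}_1(t)$ is any locally integrable Hermitian operator, supplemented by any instantaneous pulses. It thus includes all modulations of amplitude, phase and frequency. Neither the drive nor $\hat\sigma(0)$ depends on the unknown $\Omega$.

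We use the inner product $\langle\hat Q,\hat Q'\rangle=\Tr(\hat Q\hat Q')$ and its norm. Let $\hat Q_\parallel$ be the projection of $\hat Q$ onto the operators that commute with $\hat G$, and let $\hat Q_\perp=\hat Q-\hat Q_\parallel$. Relaxation is a linear map on traceless Hermitian operators, independent of $\Omega$ and of the drive, with
\begin{equation}
\langle\hat Q,{\cal R}\hat Q\rangle\ge\|\hat Q_\parallel\|^2/T_1+\|\hat Q_\perp\|^2/T_2.\label{eq:relax}
\end{equation}
Infinite relaxation times are allowed. The thermal polarization, about $2\times10^{-3}$ at 4~GHz and 50~K, is neglected. We write $\Lambda$ for the difference between the extreme eigenvalues of $\hat G$, and set $p=\|\hat O\|\,\|\hat\sigma(0)\|$.

An isolated transition is described by spin-1/2 operators $\hat{\bm K}$, with $\hat\sigma=\bm s\cdot\hat{\bm K}$, $\hat G=\hat K_z$ and $\hat O=2p\hat K_z$. Then $\Lambda=1$, $P=P_{\rm s}+ps_z$, and
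\begin{equation}
\dot{\bm s}=(\omega_x,\omega_y,\Omega)\times\bm s-\Big(\frac{s_x}{T_2},\frac{s_y}{T_2},\frac{s_z}{T_1}\Big),\label{eq:bloch}
\end{equation}
with $\bm s(0)=\bm e_z$ and drive quadratures $\omega_x(t)$ and $\omega_y(t)$.

\subsection{Reference conditions}

For the $\omega_{34}$ transition in SiO$_2$, Ref.~\cite{doll} reports a Rabi frequency of 6.95~MHz, a Ramsey decay time of about 21~$\mu$s and a longitudinal decay time of 22~$\mu$s. The two times agree within their errors, and we use $T_1=T_2=21~\mu$s. For muonium in a gas, we neglect relaxation and use the field of 1.7~T of Refs.~\cite{liu,strasser}. Time is counted from the earliest moment at which the drive is available. A trigger delay rescales all sequences by a common factor.

\subsection{Measure of precision}

A positron emitted at time $t$ is counted in one of two opposite detectors with probabilities $[1\pm aP(t)]/2$, where $a$ is the instrumental asymmetry. With $\Gamma=1/\tau_\mu$, the Fisher information per detected decay is
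\begin{equation}
F=\int_0^\infty\Gamma e^{-\Gamma t}\,\frac{a^2(\partial_\Omega P)^2}{1-a^2P^2}\,\dd t.\label{eq:F}
\end{equation}
An unbiased estimate from $N$ decays has variance at least $1/(NF)$. A maximum-likelihood fit reaches this value for large $N$ once the resonance has been located roughly. Since $a^2$ is small, we optimize the mean squared slope
\begin{equation}
J=\int_0^\infty\Gamma e^{-\Gamma t}(\partial_\Omega P)^2\,\dd t,\label{eq:J}
\end{equation}
which satisfies $a^2J\le F\le a^2J/(1-a^2)$. We refer to $J$ as the information. Sharper statements on $F$ itself are proved in Appendix~\ref{app:equal}. Fisher information adds over muons, so a bound per decay also covers scans and sequences adapted from one muon to the next.

The results depend on the combinations
\begin{equation}
\Gamma_j=\Gamma+\frac{2}{T_j},\qquad r=\frac{\Gamma_1}{\Gamma_2},\qquad J_0=\frac{p^2\Lambda^2\Gamma}{\Gamma_1\Gamma_2^2}.\label{eq:rates}
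\end{equation}

\section{Results and Discussion}

\subsubsection{Precision limit for arbitrary waveforms}

Our principal result is the following. \emph{For every spin system obeying Eqs.~\eqref{eq:model}--\eqref{eq:relax}, every drive and every offset,}
\begin{equation}
J\le C(r)\,J_0,\label{eq:bound}
\end{equation}
\emph{where}
\begin{equation}
C(r)=\begin{cases}2/e,&r\ge1/2,\\[4pt]
\dfrac{1}{1-r}\Big(\dfrac{2r}{e}\Big)^{r/(1-r)},&r<1/2.\end{cases}\label{eq:C}
\end{equation}
\emph{For an isolated transition, equality is attained at $\Omega=0$ for all $T_1$ and $T_2$.} The bound is proved in Appendix~\ref{app:bound}. The sequences are given below and verified in Appendix~\ref{app:attain}.

In comparison, a Ramsey experiment with ideal pulses, the best delay and the best phase gives $J=(4/e^2)J_0$ (Appendix~\ref{app:compare}). Two losses account for the difference. Muons that decay before the second pulse give no information. Muons that live long after it give no more than those that decay immediately after it.

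Without relaxation, Eq.~\eqref{eq:bound} reads $J\le(2/e)p^2\Lambda^2\tau_\mu^2$. The familiar limit on phase accumulation \cite{boixo}, here $|\partial_\Omega P|\le p\Lambda t$, would allow $2p^2\Lambda^2\tau_\mu^2$. Not knowing the readout time in advance thus costs exactly a factor $e$.

\subsubsection{Isotropic muonium in SiO$_2$}

Let $T_1=T_2$. The optimum is easiest to understand for a $\pi/2$ pulse about $y$ followed by a drive along $x$, that is, a spin lock \cite{redfield}. To first order in the offset, $\bm s=e^{-t/T_2}(1,\Omega X,\Omega Y)$ with
\begin{equation}
\dot X=1-\omega_xY,\qquad\dot Y=\omega_xX.\label{eq:XY}
\end{equation}
The accumulated phase $X$ is invisible, and the lock turns it into the observable population signal $Y$. However, $\partial_t(X^2+Y^2)=2X$, so only the invisible part makes the total response grow. Integration by parts gives
\begin{equation}
J=p^2\Gamma\int_0^\infty e^{-\Gamma_2t}\Big(\frac{2X}{\Gamma_2}-X^2\Big)\dd t.\label{eq:square}
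\end{equation}
The integrand is largest at $X=1/\Gamma_2$, while $X\le t$. One should therefore let the phase build up freely until $t_2=1/\Gamma_2$ and then hold it constant. This is achieved by
\begin{equation}
\omega_x(t)=\begin{cases}0,&t<t_2,\\[2pt]\sqrt{\dfrac{\Gamma_2}{2(t-t_2)}},&t>t_2.\end{cases}\label{eq:lock}
\end{equation}
The signal $Y=\sqrt{2(t-t_2)/\Gamma_2}$ then keeps growing while it is being read out, and $J=(2/e)J_0$. By Eq.~\eqref{eq:bound}, no other type of sequence does better.

\begin{table}[t]
\caption{Information for $T_1=T_2$, with each method at its best setting. The last column is the relative number of muons needed for a given precision.\label{tab:compare}}
\begin{ruledtabular}
\begin{tabular}{lcc}
Sequence&$J/J_0$&Muons\\\hline
Constant drive (Rabi)&$\le0.300$&$\ge2.45$\\
Ramsey, ideal pulses&$4/e^2=0.541$&1.36\\
$\pi/2$ pulse and constant lock&$2/3=0.667$&1.10\\
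$\pi/2$ pulse and Eq.~\eqref{eq:lock}&$2/e=0.736$&1
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:compare} lists the alternatives, which are evaluated in Appendix~\ref{app:compare}. The Rabi entry assumes a homogeneous and exactly known driving field. It also bounds frequency sweeps and the selection of old muonium under a constant drive, since these only combine or discard such data. A constant lock of amplitude $\Gamma_2/\sqrt2$, applied directly after the $\pi/2$ pulse, already surpasses the Ramsey experiment. In SiO$_2$, this amplitude corresponds to 62~kHz. It could be generated by attenuating one of the two phase channels described in Ref.~\cite{doll}.

Neither an ideal pulse nor the singularity in Eq.~\eqref{eq:lock} is needed. Let $J_W$ be the supremum of $J$ over all drives whose amplitude never exceeds $W\Gamma_2$, with $W\ge1$. Appendix~\ref{app:equal} shows that
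\begin{equation}
C_W\Big(1-\frac{1}{4W^6}\Big)\le\frac{J_W}{J_0}\le C_W+\frac{0.042}{W^3},\label{eq:finite}
\end{equation}
where $C_W=(2/e)\,e^{-(\pi/2-1)/W}$. The lower bound comes from an explicit waveform.

For SiO$_2$, $\Gamma_2=0.550~\mu{\rm s}^{-1}$ and $W=79$. The finite amplitude then costs 0.7\%, which leaves a gain of 1.35 over a Ramsey experiment with ideal pulses. The lock starts after 1.8~$\mu$s, and its Rabi frequency has fallen to about 83~kHz one microsecond later. Over a 10~$\mu$s record, it adds less than 6\% to the energy of the single $\pi/2$ pulse. The sequence therefore uses about half the microwave energy of a Ramsey experiment.

Alternating the sign of $\omega_x$ between runs gives a two-step phase cycle. The difference signal is an exactly odd function of $\Omega$. Its zero is not shifted by errors in the driving field $B_1$, the relaxation times or the asymmetry, and ignorance of these parameters costs no information on resonance. A small relative spread $\epsilon_{\rm rms}$ of $B_1$ lowers $J$ by the fraction $4.4\,\epsilon_{\rm rms}^2$, compared with $4.9\,\epsilon_{\rm rms}^2$ for the Ramsey experiment (Appendix~\ref{app:robust}). The loss is 0.4\% for $\epsilon_{\rm rms}=3\%$, a spread comparable to the 7\% full width reported in Ref.~\cite{doll}.

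\subsubsection{Muonium with fast dephasing}

For unequal relaxation times, set $\delta=\Gamma_2-\Gamma_1$. If $r\ge1/2$, the optimum still begins with a $\pi/2$ pulse and free evolution until $t_2=1/\Gamma_2$. The lock becomes
\begin{equation}
\omega_x(t)=\sqrt{\frac{\Gamma_2\,\delta}{2\,[e^{\delta(t-t_2)}-1]}},\qquad t>t_2,\label{eq:lockgeneral}
\end{equation}
which reduces to Eq.~\eqref{eq:lock} as $\delta\to0$.

If $r<1/2$, it pays to keep part of the initial polarization along $z$, where it is protected from dephasing. The first pulse about $y$ has the smaller flip angle $\arcsin\sqrt{\Gamma_1/\delta}$. It is followed by the ramp
\begin{equation}
\omega_y(t)=\frac{\delta}{\sqrt{2\,[e^{\delta(t_1-t)}-1]}},\qquad0<t<t_1,\label{eq:ramp}
\end{equation}
then by free evolution until $t_2$, and finally by the lock of Eq.~\eqref{eq:lockgeneral}. The switching times are
\begin{equation}
t_1=\frac1\delta\ln\frac{\Gamma_2}{2\Gamma_1},\qquad t_2=t_1+\frac{\Gamma_1}{\Gamma_2\,\delta}.\label{eq:times}
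\end{equation}

The gain over the Ramsey experiment is $e^2C(r)/4$. For $r<1/2$, we have $\dd\ln C/\dd r=(\ln2r+1-2r)/(1-r)^2<0$. The gain therefore rises from $e/2=1.36$ towards $e^2/4=1.85$ as dephasing becomes dominant. For $T_2=0.5~\mu$s and negligible longitudinal relaxation, it is 1.53. For orientation, the gains in information per shot reported for stable qubits are $1.09^2\approx1.19$ in the dephasing limit of Ref.~\cite{hecht} and up to 1.60 in Ref.~\cite{tamer}.

These statements require relaxation rates that do not depend on the drive. They should not be applied with the free-evolution $T_2$ of bond-centered muonium in Si, where a strong drive suppresses the dephasing \cite{doll}.

\subsubsection{Hyperfine interval of muonium in a gas}

Equation~\eqref{eq:bound} also limits sequences that use all four levels of
\begin{equation}
\hat{\cal H}_0=A\,\hat{\bm S}\cdot\hat{\bm I}+\omega_S\hat S_z-\omega_I\hat I_z.
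\end{equation}
With the level numbering of Ref.~\cite{doll}, the energies are
\begin{equation}
E_{1,4}=A/4\pm D,\qquad E_{2,3}=-A/4\pm R,
\end{equation}
where $2D=\omega_S-\omega_I$ and $2R=\sqrt{A^2+(\omega_S+\omega_I)^2}$. The frequencies $\omega_{12}=E_1-E_2$ and $\omega_{34}=E_4-E_3$ add up to $A$. High-field experiments use this identity to obtain $A$ without knowledge of the Zeeman frequencies. We accordingly treat $D$ and $R$ as unknown.

An unbiased estimate of $A$ must in particular be unbiased when $A$ varies at fixed $D$ and $R$. For this variation, $\hat G=\mathrm{diag}(1,-1,-1,1)/4$ and $\Lambda=1/2$. With $c=(\omega_S+\omega_I)/2R$, the secular muon polarization and the initial state are
\begin{equation}
\hat O=\mathrm{diag}(1,-c,c,-1),\qquad\hat\sigma(0)=\hat O/4.
\end{equation}
Here the electron is unpolarized, and coherences created at implantation are taken to average out against the free-running microwave phase. Hence $p=(1+c^2)/2$ and $P_{\rm s}=0$. In this case the bound holds for $F/a^2$ itself (Appendix~\ref{app:equal}). Every drive on the four levels therefore obeys
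\begin{equation}
\operatorname{Var}A\ge\frac{8e}{Na^2\tau_\mu^2(1+c^2)^2}\ge\frac{2e}{Na^2\tau_\mu^2}.\label{eq:hfs}
\end{equation}
The last expression also bounds measurements at zero field, where $\hat G=\hat{\bm S}\cdot\hat{\bm I}$, $\Lambda=1$ and $p=1/2$. It corresponds to an uncertainty of $169~{\rm kHz}/(a\sqrt N)$ in $A/2\pi$.

Now apply the $\pi/2$ pulse and Eq.~\eqref{eq:lock} to $\omega_{12}$ and $\omega_{34}$ simultaneously. The two transitions share no level and evolve independently. Each carries the polarization $p'=(O_{ii}-O_{jj})^2/8=(1+c)^2/8$. With the signs of the two locks chosen so that the responses add,
\begin{equation}
P=\frac{(1-c)^2}{4}+p'(\Omega_{12}+\Omega_{34})\,Y(t)
\end{equation}
to first order in the two resonance offsets. This signal depends only on $A$, and it gives $F\ge(2/e)a^2p'^2\tau_\mu^2$. The ratio of the first bound in Eq.~\eqref{eq:hfs} to $1/(NF)$ is at least
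\begin{equation}
\Big[1-\frac{(1-c)^2}{2(1+c^2)}\Big]^2.
\end{equation}
At 1.7~T, $c=0.99568$ and this ratio is $1-9.4\times10^{-6}$. Driving the electron transitions or multi-quantum coherences can thus bring no appreciable further gain.

In comparison, measuring the two lines separately with constant drives gives a variance of at least $4/(0.3Na^2p'^2\tau_\mu^2)$, to leading order in $a$. This requires at least 9.8 times as many muons. A factor 4 is due to driving both lines together, an idea that goes back to the double-resonance experiment of DeVoe \emph{et al.} \cite{devoe}. The remaining factor 2.45 is due to the new waveform. Reversing one lock measures $\omega_{34}-\omega_{12}$, which determines the muon magnetic moment. Sharing the muons equally between the two settings improves both variances by a factor of at least 4.9.

Part of the gain survives at the low amplitudes of a large cavity. The best constant drive has an amplitude of about $1.13/\tau_\mu$. With that same peak amplitude, Eq.~\eqref{eq:finite} gives $J_W>0.38J_0$, compared with $0.30J_0$. The response time of the cavity and the length of the muon bunch are not included in these figures.

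\section{Summary and Outlook}

We have determined the largest frequency information that microwave control can extract from a muonium transition with longitudinal detection and Bloch relaxation. The Ramsey experiment falls short of this limit for all $T_1$ and $T_2$. The limit is reached when the second Ramsey pulse is replaced by a weak, shaped spin lock, with an additional initial ramp if dephasing is fast. For SiO$_2$, the required amplitude has already been demonstrated, and the tolerance to $B_1$ inhomogeneity matches that of the Ramsey experiment.

For the hyperfine interval, a two-tone version essentially reaches the four-level limit at high field. We have not shown that the bound can be reached at zero field, and we have not evaluated systematic shifts from gas collisions or off-resonant transitions. An implementation at a pulsed source would also have to account for the bunch structure and the cavity bandwidth.

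The derivation uses little that is specific to muons. It applies to other polarized probes that are read out by their own decay, such as muonic helium and the nuclei used in $\beta$-detected magnetic resonance.

\appendix

\section{Proof of the upper bound}\label{app:bound}

In all Appendices, time is measured in units of $1/\Gamma_2$, and $k=1-r$.

\subsection{Reduction to two lengths}

Define
\begin{equation}
\hat m=\frac{e^{-\Gamma t/2}\hat\sigma}{\|\hat\sigma(0)\|},\qquad\hat v=\frac{\partial_\Omega\hat m}{\Lambda},
\end{equation}
with norms $M>0$ and $V\ge0$. Initially $M=1$ and $V=0$. The operator $\hat v$ obeys the same equation as $\hat m$, with the added source $-i[\hat G,\hat m]/\Lambda$. In an eigenbasis of $\hat G$, the commutator multiplies each matrix element by a difference of eigenvalues. The source is therefore purely transverse, with norm at most $\|\hat m_\perp\|$.

Put $u_1=\|\hat m_\perp\|/M$ and $u_2=\|\hat v_\perp\|/V$, both in $[0,1]$. Hamiltonian evolution, including instantaneous pulses, preserves norms. Equation~\eqref{eq:relax} then gives, almost everywhere,
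\begin{align}
\dot M&\le-\tfrac12(r+ku_1^2)M,\label{eq:M}\\
\dot V&\le u_1u_2M-\tfrac12(r+ku_2^2)V.\label{eq:V}
\end{align}
Where $V=0$, we set $u_2=1$. Equation~\eqref{eq:V} remains valid because $\dot V=0$ almost everywhere on that set. Since $\hat O$ commutes with $\hat G$, it overlaps only with $\hat v_\parallel$. The Cauchy--Schwarz inequality yields
\begin{equation}
\frac{J}{J_0}\le\int_0^\infty rV^2(1-u_2^2)\,\dd t.\label{eq:reward}
\end{equation}

Let $q=V/M$. We shall construct a positive, continuously differentiable function $f(q)$ with $f'\ge0$ and $2f-qf'\ge0$. The function $\Phi=M^2f(V/M)$ is then nondecreasing in both $M$ and $V$. Equations~\eqref{eq:M} and \eqref{eq:V} imply
\begin{equation}
\dot\Phi+rV^2(1-u_2^2)\le M^2H,\label{eq:dissipation}
\end{equation}
where
\begin{align}
H&=r(q^2-f)-\alpha_1u_1^2+f'u_1u_2-\alpha_2u_2^2,\nonumber\\
\alpha_1&=\tfrac k2(2f-qf'),\qquad\alpha_2=rq^2+\tfrac k2qf'.
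\end{align}
If $H\le0$ for all $q$, $u_1$ and $u_2$, integrating Eq.~\eqref{eq:dissipation} and using $\Phi\ge0$ gives $J/J_0\le f(0)$.

\subsection{Construction of $f$}

For $r\ge1/2$, set $q_1=0$. For $r<1/2$, set $\beta=r/k$ and $q_1=1-\beta=2-1/k$.

\emph{Range $q\ge1$.} Take $f=1+q^2$. Then $2f-qf'=2$, $\alpha_1=k$ and $\alpha_2=q^2$, so that
\begin{equation}
H=-r(1-u_1^2)-(u_1-qu_2)^2\le0.
\end{equation}

\emph{Range $q_1\le q\le1$.} Take $f=2e^{q-1}$. Then $f'=f$, $2f-qf'>0$ and $\alpha_1+\alpha_2=kf+rq^2$. Hence
\begin{equation}
H=-\frac f2(u_1-u_2)^2-\sum_{j=1}^2\Big(\frac f2-\alpha_j\Big)(1-u_j^2).
\end{equation}
The first coefficient in the sum is $\frac f2[1-k(2-q)]$, which is nonnegative for $q\ge q_1$. The second is $e^{q-1}(1-kq)-rq^2$. It is nonnegative because $e^{q-1}\ge q$ and $1-kq=1-q+rq\ge rq$. Thus $H\le0$.

\emph{Range $0\le q\le q_1$, for $r<1/2$.} With a parameter $\lambda\in[\sqrt\beta,1]$, take
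\begin{equation}
q=\lambda-\frac\beta\lambda,\qquad f=(1+\lambda^2)\Big[\frac{2\lambda^2}{e(1+\lambda^2)}\Big]^{\beta}.\label{eq:param}
\end{equation}
Differentiation gives $f'/f=2\lambda/(1+\lambda^2)$, where the prime still refers to $q$. Using $k(1+\beta)=1$ and $\lambda-kq=r(1+\lambda^2)/\lambda$, we find
\begin{equation}
\alpha_1=\frac{f}{1+\lambda^2}=\frac{f'}{2\lambda},\qquad\lambda^2\alpha_1-\alpha_2=r(f-q^2).
\end{equation}
In particular, $2f-qf'>0$, and
\begin{equation}
H=-\alpha_1(u_1-\lambda u_2)^2-r(f-q^2)(1-u_2^2).
\end{equation}
Since $f'/f\le1$ and $f(q_1)=2e^{q_1-1}$, we have $f\ge2e^{q-1}\ge q^2$ in this range. Again $H\le0$.

The values and first derivatives of $f$ match at $q=1$ and, for $r<1/2$, at $q=q_1$. For $r\ge1/2$, $f(0)=2/e$. For $r<1/2$, inserting $\lambda^2=\beta$ gives $f(0)=(2r/e)^\beta/k$. In both cases $f(0)=C(r)$, which proves Eq.~\eqref{eq:bound}.

\section{Verification of the optimal sequences}\label{app:attain}

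Let $\bm m=e^{-\Gamma t/2}\bm s$ and $\bm v=\partial_\Omega\bm m$ at $\Omega=0$. Both vectors rotate with the drive. Their transverse components decay at rate $1/2$ and their longitudinal components at rate $r/2$. In addition, $\bm v$ has the source $\bm e_z\times\bm m$.

\emph{Ramp, for $r<1/2$.} Under a drive along $y$, we can write $\bm m=M(\sin\theta,0,\cos\theta)$ and $\bm v=Mq\,\bm e_y$. With $\lambda=\sin\theta$,
\begin{align}
\dot\theta&=\omega_y-\tfrac k2\sin\theta\cos\theta,\nonumber\\
\dot q&=\lambda-\tfrac k2(1-\lambda^2)q,\\
\partial_t\ln M^2&=-r-k\lambda^2.\nonumber
\end{align}
Choose $\lambda(0)=\sqrt\beta$ and $\omega_y=k\tan\theta$. Then $\dot\lambda=k\lambda(1+\lambda^2)/2$, with solution $\lambda^2/(1+\lambda^2)=re^{kt}$. This reproduces Eq.~\eqref{eq:ramp} and reaches $\lambda=1$ at $t_1$. The function $q=\lambda-\beta/\lambda$ vanishes initially and solves the second equation, since both sides equal $(r+k\lambda^2)(1+\lambda^2)/(2\lambda)$. Moreover, $\int_0^{t_1}k\lambda^2\dd t=\ln(2k)$. Therefore
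\begin{equation}
q(t_1)=1-\beta,\qquad M^2(t_1)=\frac{(2r)^\beta}{2k}.
\end{equation}

\emph{Free evolution.} Here $\dot q=1$ and $M^2\propto e^{-t}$. The duration is $\beta$ for $r<1/2$. For $r\ge1/2$, the duration is 1, starting from $q=0$ and $M=1$. In both cases $q(t_2)=1$ and $M^2(t_2)=C(r)/2$.

\emph{Lock.} Now $\bm m=M\bm e_x$ with $M^2\propto e^{-t}$, and $\bm v=M(0,X,Y)$ with
\begin{equation}
\dot X=1-\omega_xY,\qquad\dot Y=\omega_xX+\tfrac k2Y.
\end{equation}
Equation~\eqref{eq:lockgeneral} is integrable at $t_2$. It gives $X=1$, $\omega_x=1/Y$ and $Y^2=2[e^{k(t-t_2)}-1]/k$. Since $v_z=0$ before $t_2$,
\begin{equation}
\frac{J}{J_0}=\frac{rC(r)}{2}\int_0^\infty e^{-t}\,\frac{2(e^{kt}-1)}{k}\,\dd t=C(r).
\end{equation}
The calculation also holds for $k<0$, and for $k=0$ with $Y^2=2(t-t_2)$.

\section{Finite asymmetry, time window and drive amplitude}\label{app:equal}

Assume that all traceless operators relax at the same rate $1/T_1$, which may be zero. Define $\hat n=\hat\sigma/\|\hat\sigma\|$, $\hat w=\partial_\Omega\hat n/\Lambda$ and $\hat g=-i[\hat G,\hat n]/\Lambda$. Then $\hat w$ is orthogonal to $\hat n$ and evolves unitarily with source $\hat g$. The source has norm at most one and is orthogonal to both $\hat n$ and $\hat O$.

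Write $\hat O/\|\hat O\|=z\hat n+\sqrt{1-z^2}\,\hat b$, where $\hat b$ is a unit operator orthogonal to $\hat n$, or zero if $|z|=1$. Then $\hat b$ is also orthogonal to $\hat g$. With $X=\langle\hat g,\hat w\rangle$ and $Y=\langle\hat b,\hat w\rangle$, every drive satisfies
\begin{gather}
\partial_\Omega P=p\Lambda e^{-t/T_1}\sqrt{1-z^2}\,Y,\label{eq:slope}\\
X^2+Y^2\le\|\hat w\|^2=2\int_0^tX\,\dd t',\\
|X|\le\|\hat g\|\int_0^t\|\hat g\|\,\dd t'\le t.\label{eq:Xmax}
\end{gather}
For a record of length $L\le\infty$, set $\eta(t)=1-e^{t-L}$. Exchanging the order of integration gives
\begin{equation}
\int_0^Le^{-t}Y^2\dd t\le\int_0^Le^{-t}\big[\eta^2-(\eta-X)^2\big]\dd t.\label{eq:window}
\end{equation}
The right side is largest for $X=\min(t,\eta)$. For $L=\infty$, this maximum is $2/e$.

\subsection{Asymmetry}

Insert Eq.~\eqref{eq:slope} into Eq.~\eqref{eq:F}. If $P_{\rm s}=0$ and $p\le1$, then $|P|\le|z|$ and $(1-z^2)/(1-a^2P^2)\le1$. Hence $F\le(2/e)a^2J_0$ for every asymmetry, as used in Eq.~\eqref{eq:hfs}.

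Now let $P_{\rm s}$ be constant, with $|P_{\rm s}|+p\le1$ and $a\le1/3$. Write $aP=a_0+a_1z$, so that $a_0^2+a_1^2\le1/9$ and $|a_0a_1|\le1/36$. For $\xi=8.8\times10^{-4}$,
\begin{multline}
1-a^2P^2-(1-a_0^2-\xi)(1-z^2)\\
=\xi-2a_0a_1z+(1-a_0^2-a_1^2-\xi)z^2\ge0,
\end{multline}
because $\xi(8/9-\xi)>1/36^2$. Every drive thus has $F\le(2/e)a^2J_0/(1-a_0^2-\xi)$. The sequence of Eq.~\eqref{eq:lock} has $z=0$ and $F=(2/e)a^2J_0/(1-a_0^2)$. It is within 0.1\% of the largest possible $F$.

\subsection{Time window}

For an isolated transition and finite $L$, the maximum in Eq.~\eqref{eq:window} is attained as well. After the $\pi/2$ pulse, wait until the unique time $t_2$ with $t_2=\eta(t_2)$. Then apply
\begin{equation}
\omega_x=\frac{1-\dot\eta}{Y},\qquad Y^2=2\int_{t_2}^t\eta\,(1-\dot\eta)\,\dd t'.
\end{equation}
Equation~\eqref{eq:XY} is solved by this $Y$ and by $X=\eta$, as required.

\subsection{Amplitude}

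For an isolated transition, $\|\hat g\|=\sin\theta$, where $\theta$ is the polar angle of $\bm s$. An amplitude limit $W$ implies $\theta\le Wt$. Equation~\eqref{eq:Xmax} then gives $X\le\ell\dot\ell$, with
\begin{equation}
\ell(t)=\int_0^t\sin[\min(Wt',\pi/2)]\,\dd t'.
\end{equation}
For $W\ge1$, the product $\ell\dot\ell$ increases and reaches 1 at $t_*=1+(\pi/2-1)/W$. With $L=\infty$, the right side of Eq.~\eqref{eq:window} is largest for $X_*=\min(\ell\dot\ell,1)$. The quantity $2\int_0^tX_*\dd t'-X_*^2$ equals $\ell^2(1-\dot\ell^2)$ before $t_*$ and $2(t-t_*)$ afterwards. Therefore
\begin{equation}
\frac{J}{J_0}\le2e^{-t_*}+\frac1{W^3}\int_0^{\pi/2}\cos^2x\,(1-\cos x)^2\dd x.
\end{equation}
The first term is $C_W$, and the integral equals $7\pi/16-4/3<0.042$. This is the upper bound in Eq.~\eqref{eq:finite}.

For the lower bound, apply a $\pi/2$ pulse about $y$ at amplitude $W$. It ends with $X=1/W$ and $Y=0$, as if an ideal pulse had been applied at $t_*-1$. Wait until $t_*$, and then apply $\omega_x=W$ for a time $t_c=(2/W)\arctan(1/W)\le2/W^2$. During this interval,
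\begin{equation}
X+iY=\frac iW+\Big(1-\frac iW\Big)e^{iW(t-t_*)},
\end{equation}
so that $0\le X-1\le1/(2W^2)$. The interval ends at $X=1$ and $Y=2/W$. Continue with
\begin{equation}
\omega_x=\big[4/W^2+2(t-t_*-t_c)\big]^{-1/2}\le W/2,
\end{equation}
which keeps $X=1$. By Eq.~\eqref{eq:square}, $J/J_0$ falls short of $C_W$ by the integral of $e^{-t}(X-1)^2$ over the interval of length $t_c$. This is at most $e^{-t_*}/(2W^6)=C_W/(4W^6)$, which completes the proof of Eq.~\eqref{eq:finite}.

The integral of the squared amplitude is $\pi W/2$ for the pulse and at most $2+\ln[WY(L)/2]$ for the lock. For SiO$_2$ and a 10~$\mu$s record, these values are about 125 and 6.8.

\section{Ramsey fringes, Rabi oscillations and constant lock}\label{app:compare}

\emph{Ramsey fringes.} Consider two ideal pulses separated by $\tau$, with arbitrary flip angles and phases. The slope $\partial_\Omega s_z$ vanishes before the second pulse. Afterwards, its modulus is at most $\tau e^{-\tau/T_2}e^{-(t-\tau)/T_1}$, with equality for resonant $\pi/2$ pulses in quadrature. Thus $J/J_0\le\tau^2e^{-\tau}\le4/e^2$, and the maximum is reached at $\tau=2$.

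\emph{Rabi oscillations.} Let $T_1=T_2$. For a constant amplitude $\omega_1$, put $y=\omega_1^2+\Omega^2$ and $x=\sqrt y\,t$. The Rabi formula gives
\begin{equation}
\partial_\Omega s_z=e^{-t/T_1}\frac{\omega_1^2\Omega}{y^2}\,(2-2\cos x-x\sin x).
\end{equation}
Since $\omega_1^4\Omega^2\le4y^3/27$, we have $J/J_0\le4\kappa(y)/27$, where
\begin{align}
\kappa(y)&=\frac1y\int_0^\infty e^{-t}(2-2\cos x-x\sin x)^2\dd t\nonumber\\
&=\frac{8y^3(35+70y+8y^2)}{(1+y)^2(1+4y)^3}.
\end{align}
Subtracting 40 times the numerator from 81 times the denominator leaves
\begin{multline}
y\,(y-1.9)^2(2624y^2+1827.2y+202.72)\\
+87.144y^2+402.1808y+81>0.
\end{multline}
Hence $\kappa<81/40$ and $J/J_0<3/10$. The choice $y=1.9$ and $\omega_1^2=2y/3$, that is $\omega_1\approx1.13$, gives 0.299.

\emph{Constant lock.} For constant $\omega_x$, Eq.~\eqref{eq:XY} gives $Y=(1-\cos\omega_xt)/\omega_x$ and
\begin{equation}
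\frac{J}{J_0}=\frac{6\omega_x^2}{(1+\omega_x^2)(1+4\omega_x^2)}.
\end{equation}
The maximum is $2/3$, at $\omega_x^2=1/2$.

\section{Phase cycle and inhomogeneous driving field}\label{app:robust}

Equation~\eqref{eq:bloch} and its initial condition are invariant under the simultaneous reversal of $s_y$, $\omega_x$ and $\Omega$. The signals for the two signs of the lock therefore obey
\begin{equation}
P_-(t,\Omega)=P_+(t,-\Omega).
\end{equation}
This identity survives averaging over any distribution of $B_1$, and it makes $P_+-P_-$ odd in $\Omega$. At $\Omega=0$, the two signals are equal and have opposite derivatives with respect to $\Omega$. Their derivatives with respect to amplitudes and relaxation times are equal. With equal numbers of muons in the two steps, the elements of the Fisher matrix that couple $\Omega$ to these parameters cancel.

Now let $T_1=T_2$, and multiply both the ideal pulse and Eq.~\eqref{eq:lock} by a factor $\epsilon$. In terms of $\varphi=\sqrt{2(t-1)}$, the solution of Eq.~\eqref{eq:XY} has
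\begin{equation}
Y_\epsilon=\varphi/\epsilon+(1-\epsilon^{-2})\sin\epsilon\varphi.
\end{equation}
The polarization left along $z$ by the imperfect pulse produces a first-order response only along $x$. The observed slope is therefore proportional to $\sin(\pi\epsilon/2)Y_\epsilon$. Its normalized overlap with the ideal slope is
\begin{align}
h(\epsilon)&=\tfrac12\sin\frac{\pi\epsilon}{2}\int_0^\infty\varphi^2Y_\epsilon\,e^{-\varphi^2/2}\dd\varphi\nonumber\\
&=\tfrac12\sin\frac{\pi\epsilon}{2}\Big[\epsilon+\frac1\epsilon-\Big(\epsilon-\frac1\epsilon\Big)^2{\cal I}(\epsilon)\Big].
\end{align}
Here ${\cal I}(\epsilon)=\int_0^\infty e^{-\varphi^2/2}\sin\epsilon\varphi\,\dd\varphi$, and we used ${\cal I}'=1-\epsilon{\cal I}$. With ${\cal I}(1)=\sum_{n\ge0}(-1)^n/(2n+1)!!=0.7248$, we obtain
\begin{equation}
h'(1)=0,\qquad h''(1)=1-4{\cal I}(1)-\frac{\pi^2}{4}=-4.37.
\end{equation}
For a narrow distribution of $\epsilon$ with mean 1 and standard deviation $\epsilon_{\rm rms}$, the averaged slope changes only at second order. To that order, $J$ is multiplied by $1+2(\overline h-1)=1-4.37\,\epsilon_{\rm rms}^2$. The Ramsey slope is proportional to $\sin^2(\pi\epsilon/2)$, and the corresponding factor is $1-(\pi^2/2)\epsilon_{\rm rms}^2$.

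\end{document}
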